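# The Power Series of the Discrete Bak-Sneppen and Contact Processes Satisfy No Algebraic Differential Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete Bak-Sneppen (DBS) process and nearest-neighbor contact processes in one dimension. Their critical points and exponents are estimated from power series for which no closed form has been found. Bannink, Buhrman, Gilyén and Szegedy proved that two such series for the DBS process stabilize as the system grows: the expected number of steps per site and the probability of crossing a chain. We prove that neither limiting series satisfies an algebraic differential equation, linear or nonlinear. The same holds for the mean lifetime and mean cluster size of the contact process, and for the mean cluster size of anisotropic directed percolation. This rules out exact solutions built from algebraic, hypergeometric, elliptic, modular or Painlevé functions. The obstruction is arithmetic. The first $k$ coefficients of the DBS series have least common denominator $\exp(k^{2-o(1)})$, whereas a differential equation allows at most $\exp(\mathcal O(k\log^2k))$.

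## 1 Introduction

In equilibrium statistical physics, much of our knowledge of critical behaviour goes back to a few exact solutions. Directed percolation, the basic example of a phase transition into an absorbing state, has no known exact solution even in one space dimension. It is widely believed that the power series of the models in this class cannot be summed in closed form. We prove a precise version of this belief for several standard series.

The Bak-Sneppen model [BS93] is a model of evolution with self-organized criticality. In its discrete version [BK01], the DBS process, each vertex of a graph is *active* or *inactive*. A step selects a uniformly random active vertex and resamples it together with its neighbors, making each of them active independently with probability $p$. The process ends when no active vertex is left.

Bandt [Ban05] showed that the DBS process is a thinning of a variant of the contact process (CP) of Harris [Har74]. The critical CP dies out [BG90], and in one dimension it obeys power-law bounds [DTT18]. The values of the critical points and exponents, however, come from simulations and series expansions [BaG88, Dic89, JD93]. Bannink, Buhrman, Gilyén and Szegedy [BBGS19] proved that the coefficients of such expansions stabilize with the system size, and used them to estimate $p_c\approx0.6352$ for the DBS process.

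Series analysis fits a rational function, or a solution of a differential equation, to the known coefficients. An exact fit would solve the model. Guttmann and Enting [GE96, Gut00] proposed a numerical test of whether such a fit can exist, and Rechnitzer [Rec06] turned it into a proof for self-avoiding polygons. That method concerns anisotropic series in two variables and linear equations. Less is known about series in one variable and nonlinear equations; see [GJMP16] for the Ising susceptibility. We know of no earlier result of either kind for the CP or the DBS process.

**Our main contribution** is a proof that both stabilized series of [BBGS19] satisfy no algebraic differential equation (Theorem 1). One describes the subcritical phase, and the other is an order parameter. We prove the same for contact processes (Theorem 9) and deduce a two-variable version for directed percolation (Corollary 10). The arithmetic criterion that we use is due to Popken [Pop35] and Mahler [Mah76]. The new ingredient is the exact computation of the highest power of a prime in certain coefficients.

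These results do not determine $p_c$ or any exponent, and they leave open the conjecture of [BBGS19] on the radius of convergence. They do not cover the survival probability on the full line, or isotropic directed percolation, whose series have integer coefficients. They also do not exclude formulas involving functions, such as the Gamma function, that themselves satisfy no algebraic differential equation.

**Road map.** Section 1.1 states the main theorem and Section 1.2 explains the mechanism behind it. Section 2 treats contact processes and directed percolation. Section 3 treats the two series of the DBS process. The appendices contain the arithmetic criterion and two explicit computations.

### 1.1 Denominators of the coefficients

Run the DBS process on a cycle of length $n$, with the vertices initially active independently with probability $p$. Let $R_{(n)}(p)$ be the expected number of steps divided by $n$.

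Next run it on the chain $1,\dots,n$, with only vertex $1$ active. Let $S_{[n]}(q)$ be the probability that vertex $n$ ever becomes active, as a function of $q=1-p$.

Both functions are rational, and each of their Taylor coefficients at $0$ is constant for large $n$ [BBGS19]. We write the limiting series as
$$R(p)=\sum_{k\ge0}a_kp^k,\qquad S(q)=\sum_{k\ge0}b_kq^k .$$
The second is the series for the survival probability on the half-line.

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $a_k$ | 0 | 1 | 2 | 11/3 | 58/9 | 997/90 |
| $b_k$ | 1 | 0 | −2 | −4 | −33/4 | −655/48 |

*Table 1: Exact values of the first coefficients. They agree with the decimal values in [BBGS19].*

A formal power series $f(z)$ is *differentially algebraic* if $P(z,f,f',\dots,f^{(r)})=0$ for some nonzero complex polynomial $P$. This class contains the functions listed in the abstract. It is closed under field operations, differentiation, integration, composition and inversion [Rub89]. If $f$ has rational coefficients, we write $d_k(f)$ for the least common denominator of its coefficients up to order $k$.

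**Theorem 1 (DBS process).** *Let $f$ be $R$ or $S$. There is a constant $C$ such that, for all large $k$,*
$$\frac{k^2}{1000\log k}\le\log d_k(f)\le Ck^2 .$$
*Neither $R$ nor $S$ is differentially algebraic.*

It follows that no smooth function on an interval $[0,\varepsilon)$ with one of these Taylor series satisfies an algebraic differential equation.

### 1.2 Large denominators rule out exact solutions

Each coefficient is a signed sum over sequences of configurations. Every configuration in a sequence contributes a factor $1/j$, where the integer $j$ is its decay rate in the unperturbed process. We call $j$ its *level*.

Fix a prime $\ell$. The highest power of $\ell$ in a denominator comes from sequences that reach level $\ell$ as quickly as possible and stay there as long as possible. In one dimension they reach it in a rigid, tightly packed configuration, in which only the ends can move without changing the level. Modulo $\ell$, the number of ways to move the ends is a positive integer that does not depend on $\ell$.

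**Lemma 2 (Informal version of Lemmas 8 and 16).** *For each $m$ there is a positive integer $w_m$, of size $m^{\mathcal O(m)}$, with the following property. If a prime $\ell\gg m$ does not divide $w_m$, then $\ell^{m+1}$ divides the denominator of a coefficient of order at most $3\ell$.*

Since $w_m$ has few large prime factors, most primes occur in the denominators to a high power. A differential equation gives a recurrence for the coefficients, and that recurrence cannot create so many denominators.

The series $S$ is the harder case. Separate parts of a configuration can die out independently, and most of the powers of $\ell$ in the individual terms cancel. We control this cancellation with a splitting lemma like that of [BBGS19].

## 2 Nearest-neighbor contact processes

We identify a state $\xi\in\{0,1\}^{\mathbb Z}$ with its set of active sites.

**Definition 3 (Contact process).** Let $\alpha,\beta,\gamma$ be non-negative integers with $\sigma=\alpha+\beta+\gamma\ge1$. An active site becomes inactive at rate $1$. An inactive site $y$ becomes active at rate $\lambda r_y(\xi)$, where
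$$r_y(\xi)=\alpha\,\xi_{y-1}+\beta\,\xi_{y+1}+\gamma\,(\xi_{y-1}+\xi_{y+1}-\xi_{y-1}\xi_{y+1}).$$
For the process started from $\{0\}$, the *mean lifetime* and *mean cluster size* are
$$T(\lambda)=\mathbb E\int_0^\infty\mathbf 1\{\xi(t)\neq\emptyset\}\,dt,\qquad \chi(\lambda)=\mathbb E\int_0^\infty|\xi(t)|\,dt .$$

The triples $(1,1,0)$, $(1,0,0)$ and $(0,0,1)$ give the classical, one-sided and threshold CP. Rational rates reduce to integer ones by rescaling $\lambda$.

For a finite nonempty set $U$ put $\xi_U=\prod_{x\in U}\xi_x$. Using $\xi_x^2=\xi_x$, define integers $B(A,U)$ by
$$\sum_{y\in U}(1-\xi_y)\,r_y(\xi)\,\xi_{U\setminus\{y\}}=\sum_A B(A,U)\,\xi_A .$$
Expanding the left-hand side gives the following properties.

- **(B1)** A nonzero entry requires a site $y\in U$ that has a neighbor in $A$, such that $U\subseteq A\cup\{y\}$ and the two sets agree outside $\{y-1,y,y+1\}$. In particular $A\ne\emptyset$ and $|U|\le|A|+1$. For $y\notin A$ we have $B(A,A\cup\{y\})=r_y(A)$.
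- **(B2)** The diagonal entries are $B(U,U)=-\sum_{y\in U}r_y(U)$. The other nonzero entries with $|A|=|U|$ are *hops*, in which $U$ arises from $A$ by moving a site $z$ to a vacant neighbor $y$. A hop has weight $r_y(U\cup\{z\})-r_y(U)\in[0,\sigma]$.
- **(B3)** If $\gamma=0$, a nonzero entry has $|U|\ge|A|-1$. In the case of equality $A=U\cup\{z\}$ for some $z$, and $B(A,U)=-\alpha\mathbf 1\{z+1\in U\}-\beta\mathbf 1\{z-1\in U\}$.

The next lemma is a form of the perturbation expansion of [Dic89, JD93].

**Lemma 4 (Path expansion).** *For small $\lambda$ we have $T=\sum_kT_k\lambda^k$ and $\chi=\sum_k\chi_k\lambda^k$. The coefficients are given by*
$$\sum_{A_0=\{0\},A_1,\dots,A_k}\frac{B(A_0,A_1)\cdots B(A_{k-1},A_k)}{|A_0|\,|A_1|\cdots|A_k|}\;\varphi(A_k),\tag{1}$$
*with $\varphi(A)=(-1)^{|A|+1}$ for $T_k$ and $\varphi(A)=\mathbf 1\{|A|=1\}$ for $\chi_k$. The process on a cycle of length $n\ge2k+3$ has the same $k$-th coefficients.*

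**Proof.** First work on a cycle. The monomials $\xi_U$ form a basis of the functions that vanish on the empty state. In this basis the generator is $-N+\lambda B$, where $N$ is diagonal with entries $|U|$.

The functions $\mathbf 1\{\xi\ne\emptyset\}$ and $|\xi|$ equal $\sum_U\varphi(U)\xi_U$ for the two choices of $\varphi$. Integrating over time applies
$$(N-\lambda B)^{-1}=\sum_k\lambda^kN^{-1}(BN^{-1})^k,$$
and evaluating at the state $\{0\}$ extracts the coefficient of $\xi_0$. This gives (1). By (B1) we have $A_i\subseteq[-i,i]$, so the sum does not depend on $n\ge2k+3$.

By (B1), $\sum_U|B(A,U)|\le C|A|$, with $C$ independent of $n$. Hence the $k$-th coefficients are at most $C^k$ in absolute value. For small $\lambda$, the quantities on the cycle therefore converge to the sums of the stated series. They also converge to $T$ and $\chi$, since the processes can be coupled until they reach distance $n/2-2$ and are all dominated by one subcritical branching process. $\square$

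### 2.1 Resonance results

Let $\ell$ be an odd prime. A rational number is *$\ell$-integral* if its denominator is not divisible by $\ell$. Congruences below are modulo $\ell$, between $\ell$-integral numbers.

**Definition 5 (Resonant series).** A series $f$ with rational coefficients is *resonant* if there are a constant $C$ and integers $1\le w_m\le(Cm)^{2m}$ such that
$$\ell^{m+1}\mid d_{3\ell}(f)$$
for all $m\ge1$ and all primes $\ell\ge Cm$ that do not divide $w_m$.

**Lemma 6 (Popken, Mahler).** *A differentially algebraic series $f$ with rational coefficients satisfies $\log d_k(f)=\mathcal O(k\log^2k)$.*

For completeness we give the proof in Appendix A.

**Lemma 7 (Criterion).** *A resonant series $f$ satisfies $\log d_k(f)\ge k^2/(700\log k)$ for all large $k$. In particular, it is not differentially algebraic.*

**Proof.** Let $k$ be large and put $m=\lfloor k/(42\log k)\rfloor$. By the prime number theorem, $(k/6,k/3]$ contains at least $k/(7\log k)$ primes. All of them exceed $Cm$. The number of them that divide $w_m$ is at most
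$$\frac{2m\log(Cm)}{\log(k/6)}\le3m\le\frac{k}{14\log k}.$$
Each of the others contributes at least $(m+1)\log(k/6)\ge k/50$ to $\log d_k(f)$. This proves the bound, and Lemma 6 gives the last statement. $\square$

**Lemma 8 (Resonance on the line).** *There are integers $1\le w_m\le(8\sigma m)^m$ such that, for $m\ge1$ and all primes $\ell\ge2m+4$ with $\ell>2\sigma$,*
$$\ell^{m+1}\,T_{\ell-1+m}\equiv-w_m .$$
*If $\gamma=0$, there are integers $1\le w'_m\le(8\sigma m)^m$ such that, for the same $m$ and $\ell$,*
$$\ell^{m+1}\,\chi_{2\ell-2+m}\equiv w'_m .$$

**Proof.** On sets of size $\ell$, define the matrix $K=B+\sigma\ell\,\mathrm{Id}$, so that $K\equiv B$. By (B2), its entries are non-negative integers. Its diagonal entry at $U$ is $\sum_{y\in U}(\sigma-r_y(U))$, and sites with both neighbors in $U$ contribute nothing to this sum.

Let $I$ be an interval of $\ell$ sites, and put
$$w_m=\sum_UK^m(I,U),\qquad w'_m=K^m(I,I).$$
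During $m$ steps from $I$, vacancies stay among the $m$ outermost sites at each end. The sites in the middle neither move nor contribute to the weights. So $w_m$ and $w_m'$ do not depend on $\ell\ge2m+4$.

After $i$ steps there are at most $2+4i$ edges between an occupied and a vacant site. Each such edge contributes at most $2\sigma$ to the row sum of $K$. Hence $w'_m\le w_m\le(8\sigma m)^m$.

Moving an end site outwards and then using diagonal entries gives $w_m\ge(\alpha+\beta+2\gamma)\sigma^{m-1}\ge1$. If $\gamma=0$, then $w'_m\ge K(I,I)^m=\sigma^m\ge1$.

*Mean lifetime.* Consider (1) with $k=\ell-1+m$. Since $|A_i|\le i+1<2\ell$, only sets of size exactly $\ell$ put a factor $\ell$ in the denominator. There are at most $m+1$ such sets in a path. After multiplying by $\ell^{m+1}$ and reducing, only paths with exactly $m+1$ of them remain.

Such a path grows by one site in each of its first $\ell-1$ steps, and then keeps size $\ell$. By (B1), it grows through intervals, with weight $\alpha+\gamma$ for a step to the right and $\beta+\gamma$ for a step to the left. The theorems of Fermat and Wilson now give
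$$\ell^{m+1}T_{\ell-1+m}\equiv\frac{(\alpha+\beta+2\gamma)^{\ell-1}}{(\ell-1)!}\,w_m\equiv-w_m .$$

*Mean cluster size.* Let $\gamma=0$ and $k=2\ell-2+m$. A path now starts and ends with a singleton, and its size changes by at most one in each step. Again all sizes are below $2\ell$, and at most $m+1$ sets have size $\ell$. If exactly $m+1$ do, the path grows for $\ell-1$ steps, keeps its size for $m$ steps, and shrinks for $\ell-1$ steps.

Reading the last part backwards, (B3) shows that it passes through intervals. Its total weight from a given interval is $(-\sigma)^{\ell-1}$. The intervals $A_{\ell-1}$ and $A_{\ell-1+m}$ coincide, because translating an interval takes at least $\ell>m$ hops. Therefore
$$\ell^{m+1}\chi_{2\ell-2+m}\equiv\frac{\sigma^{2\ell-2}}{(\ell-1)!^2}\,w'_m\equiv w'_m.\qquad\square$$

Lemmas 7 and 8 together give the following.

**Theorem 9 (Contact processes).** *For every process in Definition 3, the mean lifetime $T(\lambda)$ is resonant and satisfies no algebraic differential equation. If $\gamma=0$, the same holds for the mean cluster size $\chi(\lambda)$.*

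Next consider directed bond percolation on $\mathbb Z^2$. Upward bonds are open with probability $x$ and rightward bonds with probability $y$. Let $M(x,y)=\sum_v\mathbb P(0\to v)$ be the mean cluster size, regarded as a formal power series.

**Corollary 10 (Directed percolation).** *There is no nonzero polynomial $P$ with*
$$P(x,y,M,\partial_yM,\dots,\partial_y^rM)=0 .$$
*In particular, $M$ is not D-finite.*

**Proof.** The coefficient of $y^k$ involves only the columns $0,\dots,k$, so we may work with finitely many columns. We treat the vertical direction as time and use the basis $\xi_U$.

A vertical step acts as the diagonal matrix $V$ with entries $x^{|U|}$. Spreading along a row acts as a matrix polynomial $Y=\mathrm{Id}+yB+\mathcal O(y^2)$, where $B$ belongs to the one-sided CP. The series $M$ is the value of $Y(\mathrm{Id}-VY)^{-1}|\xi|$ at the state $\{0\}$.

Substitute $x=1-\varepsilon$ and $y=\varepsilon\lambda$. Then $\varepsilon^{-1}(\mathrm{Id}-VY)$ is polynomial in $\varepsilon$ and $\lambda$, and equals $N-\lambda B$ at $\varepsilon=0$. So the coefficients of
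$$f_\varepsilon(\lambda)=\varepsilon M(1-\varepsilon,\varepsilon\lambda)$$
are rational in $\varepsilon$ and regular at $0$, and $f_0$ is the series $\chi$ of the one-sided CP.

An equation for $M$ would give a nonzero polynomial relation between $\varepsilon$, $\lambda$ and the derivatives of $f_\varepsilon$. Divide this polynomial by the highest power of $\varepsilon$ that divides it, and set $\varepsilon=0$. The result is a nonzero equation for $\chi$, contrary to Theorem 9. $\square$

The corollary also holds on $\mathbb Z^d$, $d\ge3$, with a separate probability for each direction. Indeed, the same division lets us set the additional variables to zero one at a time.

## 3 The discrete Bak-Sneppen process

### 3.1 Notation

We write $\Gamma(x)$ for the set consisting of $x$ and its neighbors, and $\zeta(x)=1$ if $x$ is active. We run the DBS process in continuous time, with a rate-one clock at each vertex. This does not change the law of the sequence of updates. Lemmas 11 and 13 below are forms of Bandt's correspondence [Ban05].

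### 3.2 The number of steps per site

**Lemma 11 (Duality).** *We have $R(p)=\lambda T(\lambda)$, where $\lambda=p/(1-p)$ and $T$ is the mean lifetime of the threshold CP.*

**Proof.** Work on a cycle and put $D(\zeta,A)=\prod_{x\in A}(1-\zeta(x)/p)$. Resampling a neighborhood that meets $A$ makes the expectation of $D$ zero. The DBS generator therefore maps $D(\cdot,A)$ to
$$-\sum_{x:\,\Gamma(x)\cap A\ne\emptyset}\zeta(x)D(\zeta,A).$$
The summand, including its sign, equals
$$\begin{cases}p\,[D(\zeta,A\cup\{x\})-D(\zeta,A)],&x\notin A,\\ (1-p)\,[D(\zeta,A\setminus\{x\})-D(\zeta,A)],&x\in A.\end{cases}$$
In the variable $A$, this is the generator of the threshold CP $\xi$ with activation rate $p$ and deactivation rate $1-p$.

Under the independent initial state, $\mathbb ED(\zeta_0,A)=\mathbf 1\{A=\emptyset\}$. Hence $\mathbb P(\zeta_t(0)=1)=p\,\mathbb P(\xi(t)\ne\emptyset)$, where $\xi$ starts from $\{0\}$. The integral of the left-hand side over $t$ is $R_{(n)}(p)$. Rescaling time by $1-p$ and applying Lemma 4 proves the identity. $\square$

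### 3.3 Crossing the chain

Consider the following process $\eta$ on finite subsets of $\mathbb N=\{1,2,\dots\}$. Each $x\in\eta$ *fires* at rate $1$, which adds $\Gamma(x)$ to $\eta$. Each $x\in\eta$ is removed at rate $\delta_x$.

Let $\partial A$ be the set of $x\in A$ with $\Gamma(x)\not\subseteq A$. The *level* of $A$ is $j(A)=|\partial A|$. Each maximal interval of $A$, called a *component*, contributes at most $2$ to the level.

Let $h(A)$ be the probability that $\eta$ reaches $\emptyset$ from $A$. Then $h(\emptyset)=1$, and for $A\ne\emptyset$,
$$j(A)\,h(A)=\sum_{x\in\partial A}h(A\cup\Gamma(x))+\sum_{x\in A}\delta_x\big(h(A\setminus\{x\})-h(A)\big).\tag{2}$$
If $A$ contains a site with $\delta_x=0$, then $h(A)=0$. So when only finitely many $\delta_x$ are nonzero, (2) is a finite linear system. At $\delta=0$ it is triangular with nonzero diagonal, and its solution is therefore analytic there. This defines $h(A)$ as a formal series in $\delta_1,\delta_2,\dots$, which is divisible by $\prod_{x\in A}\delta_x$.

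A *gap* of $A$ is the interval between two consecutive components. Cutting $A$ at a set $J$ of gaps produces *blocks*. Put
$$\kappa(A)=\sum_J(-1)^{|J|}\prod_{A'\text{ a block for }J}h(A').$$

**Lemma 12 (Splitting).** *The series $\kappa(A)$ is divisible by $\prod_{x=\min A}^{\max A}\delta_x$. If a monomial of $h(A)$ contains $\delta_z$ with $z>\max A$, then it contains every $\delta_y$ with $\max A<y\le z$.*

**Proof.** Suppose that $y\notin A$ and $\delta_y=0$. The process can die out only if $y$ is never added. Until $y$ is added, its two sides evolve independently. Thus
$$h(A)=h(A\cap[1,y))\;h(A\cap(y,\infty)),$$
and the first factor does not depend on any $\delta_z$ with $z>y$. This proves the second statement.

If $y$ lies in a gap, the factorization shows that the terms of $\kappa(A)$ with and without a cut at this gap cancel at $\delta_y=0$. So $\delta_y$ divides $\kappa(A)$. For $x\in A$, the variable $\delta_x$ divides every term. $\square$

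By the second statement, $h(A)$ has finitely many monomials of each degree. Let $h_k(A)$ be the sum of the coefficients of degree $k$, and put
$$E(\delta)=\sum_kh_k(\{1\})\,\delta^k .$$

**Lemma 13 (Thinning).** *We have $(1-q)S(q)=1-E(\delta)$, where $\delta=q/(1-q)$.*

**Proof.** Run the DBS process on $\mathbb N$, with vertex $1$ initially active with probability $p$ and all other vertices inactive. Inspect a vertex only when its clock rings. Let $\eta$ be the set of vertices whose current value has been sampled but not inspected, so that $\eta$ starts from $\{1\}$.

Given the history of $\eta$, its vertices are independently active with probability $p$, and all other vertices are inactive. When the clock at $x\in\eta$ rings, with probability $p$ the set $\Gamma(x)$ is resampled and joins $\eta$. Otherwise $x$ leaves $\eta$. Up to a time change, this is the process above with every $\delta_x$ equal to $\delta$.

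Let $\theta_n$ be the probability that $\eta$ ever contains $n$. Vertex $n$ can be active only while it lies in $\eta$, and $n+1$ can first join $\eta$ only when $n$ is active. Hence
$$\theta_{n+1}\le p\,S_{[n]}(q)\le\theta_n .$$
Now $1-\theta_n$ equals $h(\{1\})$ with $\delta_x=\delta$ for $x<n$ and $\delta_x=0$ otherwise. By Lemma 12, its Taylor series agrees with $E$ below order $n$. The displayed inequalities, as $q\downarrow0$, identify the coefficients of $pS_{[n]}$ below order $n$ with those of $1-E$. $\square$

Fix an odd prime $\ell=2g+1$. We give the coefficient of a monomial of degree $k$ in $h(A)$ the *height* $2k-|A|$, and we give $h_k(A)$ the same height. A nonzero coefficient has $k\ge|A|$, so its height is at least $|A|\ge j(A)$.

Equation (2) expresses $j(A)$ times a coefficient through coefficients of smaller height, by three kinds of *moves*:

- a *firing* lowers the height by the number of sites it adds;
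- a *removal* lowers it by $1$;
- a *wait*, which is the term $-\delta_xh(A)$, lowers it by $2$.

Call $A$ *tight* if $j(A)=|A|=\ell$ and $A$ has exactly $g$ gaps, each of one site. The only tight set that contains $1$ is
$$W=\{1\}\cup\{3,4\}\cup\{6,7\}\cup\dots\cup\{3g,3g+1\}.$$
Indeed, every site of a tight set lies in $\partial A$. So the component containing $1$ is a singleton, and the other $g$ components must be pairs.

**Lemma 14 (Low heights).** *A coefficient of $h(A)$ of height at most $2\ell-1$ is $\ell$-integral, unless $A$ is tight and the monomial is $\prod_{x=\min A}^{\max A}\delta_x$. In that case the height is $2\ell-1$, and $\ell$ times the coefficient is $\ell$-integral.*

**Proof.** We use induction on the height $H\le2\ell-1$, considering only nonzero coefficients with $A\ne\emptyset$. All coefficients of smaller height are $\ell$-integral by induction, so by (2), $j(A)$ times our coefficient is $\ell$-integral. Since $j(A)\le H<2\ell$, we are done unless $j(A)=\ell$. In that case $|A|\ge\ell$, and $A$ has at least $g$ gaps.

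Suppose that the monomial is divisible by $\prod_{x=\min A}^{\max A}\delta_x$. Its degree is then at least $|A|+g$, so
$$H\ge|A|+2g\ge2\ell-1 .$$
Equality forces the stated exception.

Otherwise the monomial does not occur in $\kappa(A)$, by Lemma 12. Its coefficient in $h(A)$ is then an integer combination of products of coefficients of at least two blocks. The heights of the factors in a nonzero product are positive and add up to $H$. Each factor is therefore $\ell$-integral by induction. $\square$

A *direct path* is a sequence of moves from $\{1\}$ to $W$ that adds each of $2,\dots,3g+1$ once, removes each gap site of $W$ once, and does nothing else. Its weight is the product of $1/j(A)$ over the sets $A$ preceding $W$.

Let $P_g$ be the total weight of the direct paths. Let $Q_g$ be the coefficient of $\delta_1\cdots\delta_{3g+1}$ in $h(W)$.

**Claim 15 (The two amplitudes).** *We have*
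$$P_g\equiv\frac1{16^g\,g!^3},\qquad \ell\,Q_g\equiv\prod_{r=1}^g\frac1{(2r-1)(2r)^2}.$$
*In particular, neither is congruent to $0$.*

We prove this in Appendix B.

**Lemma 16 (Resonance on the half-line).** *There are integers $1\le w''_m\le(12m)^{2m}$ such that, for $m\ge1$ and all primes $\ell=2g+1\ge4m+5$,*
$$\ell^{2m+1}\,h_{2\ell-1+m}(\{1\})\equiv P_g\cdot w''_m\cdot\ell Q_g .$$
*Hence $E$ is resonant.*

**Proof.** The coefficient on the left has height $8g+1+2m$. Expand it repeatedly by (2), stopping each sequence of moves when the height is at most $2\ell-1=4g+1$. A sequence contributes, up to sign, its terminal coefficient times a factor $1/j(A)$ for each preceding set $A$. Sequences that reach $\emptyset$ before stopping contribute zero.

To reach a nonempty set $A$, every site in $[2,\max A]$ must be added, and every site in $[1,\max A]\setminus A$ must be removed. So the height drops by at least
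$$|A|-1+2(\max A-|A|).\tag{3}$$
If $j(A)\ge2\ell$, this is at least $8g+1$, so no set preceding the terminal one has such a level. If $j(A)\ge\ell$, it is at least $4g$. A drop of exactly $4g$ at level $\ell$ requires $A=W$, reached by a direct path.

The nonterminal sets of level $\ell$ therefore occur at distinct heights between $4g+2$ and $4g+1+2m$. There are at most $2m$ of them. By Lemma 14, the terminal coefficient contributes at most one further factor $1/\ell$.

After multiplying by $\ell^{2m+1}$ and reducing, only the following sequences remain. They reach $W$ by a direct path. They then make $2m$ moves at level $\ell$, each adding or removing a single site. They end in a tight set.

The effect of such a move at $y$ on the level depends only on the sites within distance $2$ of $y$. In $W$, removing a site or filling a gap lowers the level. So each of the $2m$ moves takes place to the right of $3g+1$, or within distance $2$ of an earlier one. All of them therefore lie in the window
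$$(3g+1-4m,\;3g+1+2m].$$
Since $g\ge2m+2$, this window is at distance more than $3$ from site $1$. The final tight set thus contains $1$ and equals $W$. By Lemma 14, $\ell$ times the terminal coefficient is congruent to $\ell Q_g$.

Let $w''_m$ count these sequences of $2m$ moves from $W$ to $W$. All have positive sign, since none of their moves is a wait. The pattern of $W$ around the window is the same for every $g\ge2m+2$, so $w''_m$ does not depend on $\ell$.

The window has $6m$ sites, and a given site can be changed in at most two ways. Hence $w''_m\le(12m)^{2m}$. Alternately adding and removing $3g+2$ shows that $w''_m\ge1$. This proves the congruence, and Claim 15 then shows that $E$ is resonant. $\square$

**Proof of Theorem 1.** The substitution $z\mapsto z/(1-z)$ and multiplication by $1-z$ are invertible over $\mathbb Z[[z]]$. By Lemmas 11 and 13,
$$d_k(R)=d_{k-1}(T),\qquad d_k(S)=d_k(E).$$
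The series $T$ and $E$ are resonant, so Lemma 7 gives the lower bound. By Lemma 6, neither $R$ nor $S$ is differentially algebraic.

For the upper bound, use (1) and expand (2) completely. Every nonzero term of order at most $k$ has at most $2k$ factors in its denominator, each at most $2k$. Thus both common denominators divide $\operatorname{lcm}(1,\dots,2k)^{2k}=e^{\mathcal O(k^2)}$. $\square$

## A Denominators of differentially algebraic series

We give the classical proof of Lemma 6.

**Proof.** Put $\vartheta=z\,d/dz$. After multiplying by a power of $z$, the equation for $f$ takes the form
$$P(z,f,\vartheta f,\dots,\vartheta^rf)=0,\qquad P(z,y_0,\dots,y_r)\ne0 .$$
This is a system of linear conditions over $\mathbb Q$ on the coefficients of $P$, so we may take $P$ rational. Among such $P$, choose one of least total degree in $y_0,\dots,y_r$.

Write $P[f]$ for the result of the substitution, and put $P_i=\partial P/\partial y_i$. By minimality, some $P_i[f]$ is nonzero. Let $\nu$ be the least order of vanishing of the series $P_i[f]$, and let $\pi_i$ be the coefficient of $z^\nu$ in $P_i[f]$. The polynomial $\pi(t)=\sum_i\pi_it^i$ is nonzero. Choose an integer $L>\nu$ larger than all its real roots.

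Write $f=f_0+z^Lu$, where $f_0$ is a polynomial of degree at most $L$ and $u=\sum_{j\ge1}u_jz^j$. Taylor expansion gives
$$0=P[f_0]+z^L\sum_iP_i[f_0]\,(\vartheta+L)^iu+z^{2L}G(z,u,\dots,\vartheta^ru)$$
for a rational polynomial $G$. Here $P_i[f_0]=\pi_iz^\nu+\mathcal O(z^{\nu+1})$, and consequently $z^{L+\nu+1}$ divides $P[f_0]$. Dividing by $z^{L+\nu}$, we obtain
$$\pi(\vartheta+L)\,u=z\,F(z,u,\dots,\vartheta^ru)$$
for a rational polynomial $F$.

Let the positive integer $c$ clear the denominators of $\pi$ and $F$, and put $e_j=c\,\pi(L+j)\ne0$. Then $e_ju_j$ is an integer combination of products $u_{i_1}\cdots u_{i_s}$ with $i_1+\dots+i_s\le j-1$. Define
$$D_j=\prod_{i\le j}|e_i|^{\lfloor j/i\rfloor}.$$
For each such product, $D_{i_1}\cdots D_{i_s}$ divides $D_{j-1}$. Also $e_jD_{j-1}$ divides $D_j$. By induction, $D_ju_j$ is an integer. Finally,
$$\log D_k\le\sum_{i\le k}\frac ki\,\mathcal O(\log(i+1))=\mathcal O(k\log^2k).\qquad\square$$

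## B The two amplitudes

We prove the two parts of Claim 15 separately. The gap sites of $W$ are $3i-1$ for $1\le i\le g$.

**Proof for $P_g$.** In a direct path, sites are added in increasing order by firings of the rightmost site. The left neighbor of that site must be present, since otherwise it would be added a second time. The only further constraint is thus that $3i-1$ is removed after $3i+1$ has been added.

Arrange the $4g$ moves in a rooted tree. The additions form a chain, and the removal of $3i-1$ is a child of the addition of $3i+1$. The direct paths are exactly the orderings in which every move precedes its children.

Additions preserve the level and removals raise it by $2$. So a set from which $e$ removals remain to be made has level $\ell-2e\equiv-2e$.

Give removals mass $1$ and additions mass $0$, and let $H_v$ be the mass of the subtree at $v$. For any forest with all $H_v>0$, the weighted hook formula states that
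$$\sum_{\text{orderings}}\ \prod_{\text{steps}}\frac1{\text{mass remaining before the step}}=\prod_v\frac1{H_v}.$$
It follows by induction: the first step removes a root, and the values $H_v$ at the roots add up to the total mass.

In our tree $H_v=1$ for each removal, and $H_v=g-i+1$ for the additions of $3i-1$, $3i$ and $3i+1$. Hence $P_g\equiv(-2)^{-4g}\,g!^{-3}$. $\square$

**Proof for $Q_g$.** By (2), $Q_g$ is the sum of $\prod1/j(A)$ over sequences of moves from $W$ to $\emptyset$ that remove each of $1,\dots,3g+1$ exactly once. There are no waits, because a wait at $x$ would give a second factor $\delta_x$. Each gap site is added exactly once, and no other site is added.

Writing $1/j=\int_0^\infty e^{-js}\,ds$ turns this sum into an integral of $\exp(-\int j\,ds)$ over the times of the moves. For $x\in W$, let $t_x$ be the time at which $x$ is removed. Let $u_x$ be the first time at which a site of the component of $x$ in $W$ is removed. For a gap site $y$, put
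$$\rho_y(s)=\mathbf 1\{s<u_{y-1}\}+\mathbf 1\{s<u_{y+1}\},\qquad\mu_y=\min(t_{y-1},t_{y+1}).$$
There are $\rho_y(s)$ ways to add $y$ at time $s$ without restoring a removed site. The level at time $s$ is the number of $x\in W$ with $t_x>s$, plus $\mathbf 1\{s>\mu_y\}-\rho_y(s)$ for each gap site $y$ that is present.

We can therefore integrate over the two times attached to each gap site separately. This gives
$$Q_g=\int_{(0,\infty)^W}e^{-\sum_xt_x}\prod_yf_y\;dt,\qquad f_y=\int_0^\infty F(s)\,ds,\tag{4}$$
where $F(0)=0$ and
$$F'=\rho_y+\big(\rho_y-\mathbf 1\{s>\mu_y\}\big)F .$$

Let $u^-\le u^+$ be the numbers $u_{y-1}$ and $u_{y+1}$ in increasing order. Note that $u^-\le\mu_y$. Up to time $\mu_y$ we have $1+F=\exp\int_0^s\rho_y$. Then $F'=1$ for a time $(u^+-\mu_y)_+$, and afterwards $F'=-F$. Integration gives
$$f_y=(2+|u^+-\mu_y|)\,e^{u^-+\min(u^+,\mu_y)}-\tfrac12e^{2u^-}+\pi_y,$$
where
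$$\pi_y=\big(-\tfrac32-\mu_y\big)+\tfrac12(u_{y+1}-t_{y-1})_+^2+\tfrac12(u_{y-1}-t_{y+1})_+^2.\tag{5}$$

Expand the product in (4). Fix the order of the $\ell$ times $t_x$, and use their successive spacings $s_1,\dots,s_\ell$, starting from $0$, as variables. Each term is a polynomial over $\mathbb Z[1/2]$ times $\exp(-\sum_ie_is_i)$. Since $\int_0^\infty s^re^{-es}\,ds=r!/e^{r+1}$, its integral is $\ell$-integral whenever all $e_i$ lie in $[1,\ell-1]$.

*Terms with an exponential from some $f_y$.* The number $e_i$ counts the sites of $W$ present during the $i$-th spacing, minus a reduction from the exponentials. The reduction at $y$ is at most $\rho_y(s)\mathbf 1\{s<\mu_y\}$. It discounts a neighbor of $y$ only while that neighbor's whole component and the opposite neighbor of $y$ are present. So each site is discounted at most once, and the rightmost remaining site is never discounted. Hence $e_i\ge1$.

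Also $e_1\le\ell-2$, and $e_i\le\ell-1$ for $i>1$. These terms are therefore $\ell$-integral, and we may replace every $f_y$ by $\pi_y$.

*Terms that factorize.* Choose one of the three summands in (5) at each gap site. Suppose that the middle summand is not always chosen, and let $y$ be the last gap site where it is not. Then no factor involves both a variable $t_x$ with $x\le y+1$ and one with $x\ge y+2$. The integral splits into two integrals, each in fewer than $\ell$ variables. Both are $\ell$-integral by the same argument.

*The remaining term.* It uses $\frac12(u_{y+1}-t_{y-1})_+^2$ at every gap site. We integrate over the pairs of $W$ from right to left, using
$$\int_0^\infty\!\!\int_0^\infty e^{-s-s'}\,e^{-(2r-2)s'}\,\tfrac12\big(\min(s,s')-t\big)_+^2\,ds\,ds'=\frac{e^{-2rt}}{(2r-1)(2r)^2}$$
for $r=1,\dots,g$. The last integration is $\int_0^\infty e^{-(2g+1)t_1}\,dt_1=1/\ell$. Thus $Q_g$ differs from
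$$\frac1\ell\prod_{r=1}^g\frac1{(2r-1)(2r)^2}$$
by an $\ell$-integral number. $\square$
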